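# A short proof of minimaxity for Bayes predictive densities under Kullback–Leibler loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $X|\mu\sim N_p(\mu,v_xI)$ is observed and that the density of an independent $Y|\mu\sim N_p(\mu,v_yI)$ is to be estimated under Kullback–Leibler loss. George, Liang and Xu proved that a Bayes predictive density is minimax if the marginal, or its square root, is superharmonic over a range of variances. We give a short proof of their theorem that neither differentiates a risk nor uses Stein's identity. It consists of Jensen's inequality and the Cauchy–Schwarz inequality along a curve of steepest descent. The argument covers both conditions at once. It also shows that every nonuniform prior satisfying either condition improves strictly on the uniform prior at every $\mu$.

## 1. Introduction

Write $\phi_v$ for the $N_p(0,vI)$ density. We observe $X\sim N_p(\mu,v_xI)$ and wish to predict an independent $Y\sim N_p(\mu,v_yI)$, where the variances are known and $\mu$ is not. A predictive density $\hat p(y|x)$ is judged by its Kullback–Leibler risk

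$$R_{\rm KL}(\mu,\hat p)=E_\mu\log\frac{\phi_{v_y}(Y-\mu)}{\hat p(Y|X)}.$$

A prior $\pi$, by which we mean any nonzero measure on $R^p$, has marginals and Bayes predictive density

$$m_\pi(z;v)=\int\phi_v(z-\mu)\,\pi(d\mu),\qquad \hat p_\pi(y|x)=\frac{\int\phi_{v_x}(x-\mu)\,\phi_{v_y}(y-\mu)\,\pi(d\mu)}{m_\pi(x;v_x)};$$

see Aitchison [1]. We call $\pi$ *uniform* if it is a multiple of Lebesgue measure. In that case $\hat p_\pi$ is $\hat p_{\rm U}(y|x)=\phi_{v_x+v_y}(y-x)$.

The rule $\hat p_{\rm U}$ is minimax (Liang and Barron [12]), but it can be improved. Komaki [8] improved on it with the harmonic prior, and Liang [11] with the proper priors of Strawderman [16]. George, Liang and Xu [7] unified these results. Put

$$W=\frac{v_yX+v_xY}{v_x+v_y},\qquad v_w=\frac{v_xv_y}{v_x+v_y},\qquad h=v_x-v_w>0.$$

Their main theorem says that $\hat p_\pi$ is minimax if $m_\pi(\cdot;v)$ or $\sqrt{m_\pi(\cdot;v)}$ is superharmonic for all $v\in[v_w,v_x]$, and it gives conditions for $\hat p_\pi$ to dominate $\hat p_{\rm U}$. The proof rests on the identity

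$$\frac{\partial}{\partial v}E\log m_\pi(Z;v)=2E\,\frac{\nabla^2\sqrt{m_\pi(Z;v)}}{\sqrt{m_\pi(Z;v)}},\qquad Z\sim N_p(\mu,vI),\tag{1}$$

where $\nabla^2$ is the Laplacian. They derive (1) from the heat equation, Brown's formula for the posterior mean [3] and Stein's identity [15]. A complete derivation must also justify differentiating under the expectation and integrating by parts.

Maruyama and Ohnishi [13], working with $\alpha$-divergences, condition on $W$ and replace the heat equation by a second use of Stein's identity. They too differentiate an expectation. For superharmonic *priors* there are shorter arguments. Matsuda and Komaki [14] use monotonicity of spherical means. Li and Komaki [10] use a conditional Jensen inequality in Gamma models and note that normal models have the same structure. These two arguments do not cover the square root condition, which is the one needed for proper priors [6].

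Our purpose is to prove the whole theorem without (1). With $f=\log\sqrt{m_\pi}$, the proof is the chain

$$E\{f(X;v_x)\mid W=w\}\ \le\ f(b;v_x)+\frac{\|b-w\|^2}{2h}\ \le\ f(w;v_w).\tag{2}$$

The first inequality holds for every point $b$, by Jensen's inequality. The second holds when $b$ is reached from $w$ by steepest descent on $f$. Of the three tools behind (1), only the heat equation remains. No limit has to be exchanged with a sampling expectation, and strict domination comes from the equality case of Jensen's inequality.

Both halves of (2) use known ideas. The first is the Gaussian case of Wang's log-Harnack inequality [17], followed by the mean value inequality. The second is the method of characteristics behind the Hopf–Lax formula [5, Section 3.3], and is close to the integration along paths of Li and Yau [9]. Bakry, Gentil and Ledoux [2] study related links between Harnack inequalities and the Hopf–Lax formula. What appears to be new is that the square root condition makes the two halves match exactly. We prove both directly.

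## 2. Conditions for minimaxity

Assume throughout that $m_\pi(z;v_x)<\infty$ for all $z$, so that $\hat p_\pi(\cdot|x)$ is a probability density by Tonelli's theorem. Abbreviate $m_\pi$ to $m$, and write

$$m(z;v)=\phi_v(z)\int e^{z^\top\mu/v}\,e^{-\|\mu\|^2/(2v)}\,\pi(d\mu).\tag{3}$$

The assumption says that $e^{-\|\mu\|^2/(2v_x)}\pi(d\mu)$ has an everywhere finite moment generating function. By dominated convergence, $m$ is therefore positive and smooth on $R^p\times(0,v_x]$, with derivatives given by differentiating the integrand (from the left at $v=v_x$). Hence

$$\partial_vm=\tfrac12\nabla^2m,\qquad \nabla^2\log m\ge-p/v.\tag{4}$$

The equation holds because $\phi_v$ satisfies it. The inequality holds because the logarithm of the integral in (3) is convex in $z$. Finally, a moment generating function determines its measure, so $m(\cdot;v_x)$ is constant only if $\pi$ is uniform.

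Our first two lemmas are known (see Lemma 2 and Corollary 1 of [7]). We include their proofs to keep the argument self-contained.

**Lemma 1.** *For every $\mu$, the law of $X$ given $W=w$ is $N_p(w,hI)$. Moreover, with $w=(v_yx+v_xy)/(v_x+v_y)$,*

$$\frac{\hat p_\pi(y|x)}{\hat p_{\rm U}(y|x)}=\frac{m(w;v_w)}{m(x;v_x)}.\tag{5}$$

*Proof.* The jointly normal vectors $W\sim N_p(\mu,v_wI)$ and $Y-X\sim N_p(0,(v_x+v_y)I)$ are uncorrelated, hence independent. Since $X-W$ is a multiple of $Y-X$, the first claim follows. The map $(x,y)\mapsto(w,y-x)$ preserves volume, so

$$\phi_{v_x}(x-\mu)\,\phi_{v_y}(y-\mu)=\phi_{v_w}(w-\mu)\,\hat p_{\rm U}(y|x).$$

Integrating against $\pi$ gives (5). $\square$

**Lemma 2.** *The rule $\hat p_{\rm U}$ has constant risk $\frac p2\log(1+v_x/v_y)$ and is minimax.*

*Proof.* In the risk of $\hat p_{\rm U}$, the exponents of the two normal densities both have mean $-p/2$, so only the normalizing constants remain. This gives the stated value.

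Now let $\mu\sim N_p(0,\tau I)$. The conditional density $q$ of $Y$ given $X$ is normal with covariance $(v_y+s)I$, where $s=\tau v_x/(\tau+v_x)$. The average risk of any $\hat p$ is

$$E\log\frac{\phi_{v_y}(Y-\mu)}{q(Y|X)}+E\log\frac{q(Y|X)}{\hat p(Y|X)}\ \ge\ \frac p2\log\Big(1+\frac s{v_y}\Big),$$

because the first term equals the right side by the same cancellation and the second is an average of Kullback–Leibler divergences. As $\tau\to\infty$, we have $s\to v_x$. $\square$

The next lemma takes the place of (1).

**Lemma 3.** *Suppose that $\pi$ is not uniform and that $\nabla^2\sqrt{m(z;v)}\le0$ for all $z$ and all $v\in[v_w,v_x]$. Let $f=\log\sqrt m$. Then $f(\cdot;v)$ is Lipschitz for each such $v$, and for every $w$,*

$$E\{f(X;v_x)\mid W=w\}<f(w;v_w).$$

*Proof.* In terms of $f$, the hypothesis reads $\nabla^2f\le-\|\nabla f\|^2$. The two parts of (4) then give

$$\partial_vf=\tfrac12\nabla^2f+\|\nabla f\|^2\le\tfrac12\|\nabla f\|^2,\qquad \|\nabla f\|^2\le-\nabla^2f\le\frac p{2v}.\tag{6}$$

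In particular $f(\cdot;v)$ is Lipschitz, so it is integrable under every normal law.

*Step 1: descent.* Let $\gamma$ solve

$$\dot\gamma(v)=-\nabla f(\gamma(v);v),\qquad\gamma(v_w)=w.$$

The vector field is continuous and bounded, so a solution exists on all of $[v_w,v_x]$ by Peano's theorem. Put $b=\gamma(v_x)$. By (6),

$$\frac d{dv}f(\gamma(v);v)=\partial_vf-\|\nabla f\|^2\le-\tfrac12\|\dot\gamma(v)\|^2.$$

Integrating and applying the Cauchy–Schwarz inequality,

$$f(w;v_w)-f(b;v_x)\ \ge\ \frac12\int_{v_w}^{v_x}\|\dot\gamma(v)\|^2\,dv\ \ge\ \frac{\|b-w\|^2}{2h}.\tag{7}$$

*Step 2: Jensen's inequality.* Put $u=\sqrt{m(\cdot;v_x)}$ and $r(x)=\phi_h(x-b)/\phi_h(x-w)$. Take expectations under $X\sim N_p(w,hI)$, the conditional law in Lemma 1. Since $E\log r(X)=-\|b-w\|^2/(2h)$,

$$E\log u(X)-\frac{\|b-w\|^2}{2h}=E\log\{u(X)r(X)\}\le\log\int u(x)\,\phi_h(x-b)\,dx\le\log u(b).\tag{8}$$

The last inequality holds because the average of a superharmonic function over any sphere centered at $b$ is at most its value at $b$.

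Equality in Jensen's inequality would make $ur$ constant, so that $u(x)=ce^{t^\top x}$ for some $c>0$ and $t\in R^p$. Then $\|t\|^2u=\nabla^2u\le0$ would force $t=0$, and $\pi$ would be uniform. So (8) is strict. As $\log u=f(\cdot;v_x)$, combining (7) and (8) proves the lemma. $\square$

**Theorem 1.** *Let $m_\pi(z;v_x)$ be finite for all $z$, and assume one of the following:*

(i) *$\nabla^2m_\pi(z;v)\le0$ for all $z$ and all $v\in[v_w,v_x]$;*

(ii) *$\nabla^2\sqrt{m_\pi(z;v)}\le0$ for all $z$ and all $v\in[v_w,v_x]$.*

*Then $\hat p_\pi$ is minimax. Unless $\pi$ is uniform, $R_{\rm KL}(\mu,\hat p_\pi)<R_{\rm KL}(\mu,\hat p_{\rm U})$ for every $\mu$.*

*Proof.* Condition (i) implies (ii), since $\nabla^2\sqrt m=\nabla^2m/(2\sqrt m)-\|\nabla m\|^2/(4m^{3/2})$. If $\pi$ is uniform, then $\hat p_\pi=\hat p_{\rm U}$. Otherwise, by (5) and Lemma 3,

$$R_{\rm KL}(\mu,\hat p_{\rm U})-R_{\rm KL}(\mu,\hat p_\pi)=2E_\mu\big[f(W;v_w)-E\{f(X;v_x)\mid W\}\big]>0,$$

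and all the expectations are finite. In both cases Lemma 2 gives minimaxity. $\square$

This contains both parts of Theorem 1 of [7]. For domination under (ii), that theorem also assumes that $\nabla^2\sqrt{m_\pi}<0$ on a set of positive measure for each $v$. This assumption rules out uniform priors, which is all that we need.

**Corollary 1.** *If $\pi$ has a superharmonic density and $m_\pi(z;v_x)$ is finite for all $z$, then the conclusions of Theorem 1 hold.*

*Proof.* The marginal $m_\pi(\cdot;v)$ is a mixture of translates of the prior density. By Tonelli's theorem it inherits the mean value inequality on spheres. Being smooth, it satisfies (i). $\square$

## 3. Examples

The following applications show how the earlier results are recovered. They play no part in the proof above.

**Example 1.** For $p\ge3$, the harmonic prior density $\|\mu\|^{-(p-2)}$ is superharmonic. It is locally integrable and bounded outside the unit ball, so its marginals are finite. Corollary 1 gives Komaki's domination result [8].

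**Example 2.** Consider the proper prior under which $\mu|s\sim N_p(0,sv_0I)$ and $s>0$ has density proportional to $(1+s)^{a-2}$. Take $a\in[1/2,1)$ if $p=5$, and $a\in[0,1)$ if $p\ge6$. Building on [6], Example 2 of [7] verifies that $\sqrt{m_\pi(\cdot;v)}$ is superharmonic for $v\le v_0$. When $v_x\le v_0$, Theorem 1 therefore gives Liang's result [11], with strict improvement at every $\mu$. Strict superharmonicity does not have to be checked.

## 4. Further extensions

The proof explains why the square root appears. Let $0<\beta<1$ and $F=\log m$, and suppose that $m(\cdot;v)^\beta$ is superharmonic for all $v\in[v_w,v_x]$. In place of (6) we obtain

$$\partial_vF\le\frac{1-\beta}2\|\nabla F\|^2,\qquad\|\nabla F\|^2\le\frac p{\beta v}.$$

Step 1, applied to the curve $\dot\gamma=-(1-\beta)\nabla F$, gives a point $b$ with

$$F(b;v_x)+\frac{\|b-w\|^2}{2(1-\beta)h}\le F(w;v_w).$$

If also $m(\cdot;v_x)^\alpha$ is superharmonic for some $\alpha>0$, and $\pi$ is not uniform, then Step 2 with $u=m(\cdot;v_x)^\alpha$ gives

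$$E\{F(X;v_x)\mid W=w\}<F(b;v_x)+\frac{\|b-w\|^2}{2\alpha h}.$$

The conclusions of Theorem 1 thus hold whenever $\alpha+\beta\ge1$. The square root is the smallest single exponent that serves in both steps. A smaller exponent on the interval is allowed if it is offset by a larger one at $v_x$.

Our argument gives an inequality rather than a formula for the risk difference. When the formula is needed, as in the admissibility theory of Brown, George and Xu [4], identity (1) remains the appropriate tool.
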